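\documentclass[12pt,reqno]{amsart}
\usepackage{a4,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\UU}{\mathsf{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Optimal continuity of the density of states outer measure]{The optimal modulus of continuity of the density of states outer measure in the potential for Schr\"odinger operators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

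\begin{abstract}
We study how the density of states outer measure (DOSoM) of a Schr\"odinger operator on a graph changes when the potential is perturbed by $\epsilon$ in the $\ell^\infty$-norm. For a graph with uniform growth function $\gamma$, we prove that the change is at most of order $\epsilon\log(1+\inf_n\{\gamma(n)+(n\epsilon)^{-1}\})$. This improves a theorem of Hislop and Marx, and it is optimal: for every nondecreasing $\gamma$ with $\gamma(1)>1$, the bound is attained on a tree with growth function $\gamma$. On every Bethe lattice, and for arbitrarily weak potentials, the modulus of continuity is exactly of order $\epsilon\log(1/\epsilon)$, so the DOSoM is not Lipschitz continuous there. The lower bounds come from a hierarchical Jacobi matrix, which also shows that the logarithm in the Aleksandrov--Peller estimate for Lipschitz functions of operators is sharp.
\end{abstract}

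\maketitle
\tableofcontents

\section{Introduction}

The density of states outer measure (DOSoM) of Bourgain and Klein \cite{BK} is a substitute for the density of states that exists for every bounded potential. Hislop and Marx \cite{HM} extended it to infinite graphs with a uniform growth function $\gamma$, and studied how far it moves when the potential changes by $\epsilon$ in the $\ell^\infty$-norm. Their main theorem \cite[section 3.3]{HM} bounds the displacement, for every $\zeta>0$, by a constant times
\[
\big(\gamma^{-1}(\epsilon^{-\zeta})\big)^{-1/2}+\epsilon^{1-\zeta}.
\]
It yields Lipschitz continuity on $\Z^d$, in agreement with the result of Shamis \cite{Sh} for random potentials, and the modulus $(\log(1/\epsilon))^{-1/2}$ on the Bethe lattice. As Kachkovskiy observed (see \cite[Appendix B]{HM}), an inequality of Aleksandrov and Peller \cite{AP1,AP2} gives the modulus $\epsilon\log(1/\epsilon)$ on every graph. To our knowledge these are the best previous bounds, and no graph was known on which Lipschitz continuity fails.

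In this article we find the optimal form of the theorem of Hislop and Marx. Let
\begin{equation}\label{eq:Theta}
\Theta_\gamma(\epsilon):=\inf_{n\in\N}\Big\{\gamma(n)+\frac1{n\epsilon}\Big\}.
\end{equation}
We prove that the modulus of continuity is at most of order $\epsilon\log(1+\Theta_\gamma(\epsilon))$ (Theorem \ref{thm:upper}). We then prove that this order is attained for \emph{every} nondecreasing $\gamma$ with $\gamma(1)>1$, by a tree of maximal degree at most three (Theorem \ref{thm:trees}). For the Bethe lattice we show that the modulus is exactly of order $\epsilon\log(1/\epsilon)$, for every coordination number and every bound on the potentials (Theorem \ref{thm:bethe}).

In addition, we answer a question left open in \cite{AP2}. For bounded Lipschitz functions $f$, Aleksandrov and Peller proved that $\|f(A)-f(B)\|=O(\delta\log(1/\delta))$ when $\|A-B\|\le\delta$, and they gave an example of order $\delta\sqrt{\log(1/\delta)}$. We show that the upper bound is the correct one (Theorem \ref{thm:AP}).

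Our upper bound combines the finite-range reduction of \cite{HM} with the Aleksandrov--Peller inequality and the sharp Schatten class estimates of \cite{PS,CMPS}. The lower bounds use a model with hierarchically arranged barriers. Such models and their Cantor-like spectra have long been studied, see \cite{JMS,CKH}; what we need in addition is their response to a perturbation that alternates in sign from one scale to the next. The passage from potential wells to an effective matrix follows the interaction matrix method of \cite{HS}, and we prove the version that we use.

\subsection{Contents}
Section \ref{sec:setup} fixes the notation, and section \ref{sec:upper} contains the upper bound. In section \ref{sec:hier} we analyze a hierarchical Jacobi matrix and realize it by a one-dimensional chain of wells. Section \ref{sec:lower} applies this to the Bethe lattice and to trees of prescribed growth. The appendix treats the question of Aleksandrov and Peller.

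\section{The set-up: growth functions, the DOSoM, and its modulus of continuity}\label{sec:setup}

Let $\G=(\mathcal V,\mathcal E)$ be an infinite connected graph of bounded degree, and let $\Lambda_L(x)$ be the closed ball of radius $L$ about $x$. A nondecreasing function $\gamma:\N\to[1,\infty)$ is a \emph{uniform growth function} for $\G$ if
\begin{equation}\label{eq:UGH}
\limsup_{L\to\infty}\ \sup_{x\in\mathcal V}\frac{|\Lambda_{L+n}(x)|}{|\Lambda_L(x)|}\le\gamma(n)\qquad\text{for all }n\in\N .
\end{equation}
This is the hypothesis of \cite{HM}, except that $\gamma$ need not increase strictly.

Let $\Delta$ be the adjacency operator and $H_V=\Delta+V$ for $V\in\ell^\infty(\G;[-C,C])$. The spectrum of $H_V$ lies in $[-R,R]$, where $R:=\|\Delta\|+C\ge1$. For a finite set $B\subset\mathcal V$, with coordinate projection $P_B$, and a real continuous function $f$, we put
\[
n_{V,B}(f):=\frac1{|B|}\Tr\big(P_Bf(H_V)\big).
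\]
Note that $n_{V,B}(\mathrm{id})$ is the mean of $V$ over $B$. The DOSoM and the local DOSoM are
\[
n_V^*(f):=\limsup_{L\to\infty}\ \sup_{x\in\mathcal V}n_{V,\Lambda_L(x)}(f),\qquad
n_{V;x}^*(f):=\limsup_{L\to\infty}n_{V,\Lambda_L(x)}(f).
\]
With $L_f$ the Lipschitz constant of $f$, distances are measured by
\[
d_w(n_V^*,n_W^*):=\sup\big\{|n_V^*(f)-n_W^*(f)|:\ f:[-R,R]\to\R,\ \|f\|_\infty+L_f\le1\big\}.
\]
Our object is the modulus of continuity
\[
\omega_{\G,C}(\epsilon):=\sup\big\{d_w(n_V^*,n_W^*):\ V,W\in\ell^\infty(\G;[-C,C]),\ \|V-W\|_\infty\le\epsilon\big\}.
\]
We write $a\lesssim b$ or $b\gtrsim a$ if $a\le cb$ for a constant $c>0$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Quantitative continuity of the DOSoM}\label{sec:upper}

In this section we split a test function into a polynomial and a small remainder. The polynomial feels the growth of the graph, and the remainder is estimated in operator norm. The letter $c$ denotes absolute constants.

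\subsection{Two operator inequalities}
Let $A,B$ be bounded self-adjoint operators with $\|A-B\|\le\delta$, and let $f:\R\to\R$ have modulus of continuity $w_f$. Aleksandrov and Peller \cite{AP1}, \cite[(1.1)]{AP2} proved that $\|f(A)-f(B)\|\le c\,\delta\int_\delta^\infty w_f(t)t^{-2}\,dt$. In particular,
\begin{equation}\label{eq:AP}
\|f(A)-f(B)\|\le c\,\delta\log\Big(2+\frac{\|f\|_\infty}{\delta}\Big)\qquad\text{if }L_f\le3 .
\end{equation}
The theorem of Potapov and Sukochev \cite{PS}, with the constant of Caspers, Montgomery-Smith, Potapov and Sukochev \cite{CMPS}, states that for $A-B$ in the Schatten class $\mathcal S_p$,
\begin{equation}\label{eq:Sp}
\|f(A)-f(B)\|_p\le c\,p\,L_f\,\|A-B\|_p,\qquad 2\le p<\infty .
\end{equation}

\subsection{Main result on the DOSoM}

\begin{theorem}\label{thm:upper}
Let $\gamma$ be a uniform growth function for $\G$. For all $V,W\in\ell^\infty(\G;[-C,C])$ with $\|V-W\|_\infty\le\epsilon$,
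\[
d_w(n_V^*,n_W^*)\le c\,\epsilon\,\inf_{n\in\N}\log\Big(1+\gamma(n)+\frac{R}{n\epsilon}\Big).
\]
The same bound holds for the local DOSoM. In particular, $\omega_{\G,C}(\epsilon)\le c\,\epsilon\log(1+R\,\Theta_\gamma(\epsilon))$.
\end{theorem}

\begin{remark}
The bound is $O(\epsilon)$ if $\gamma$ is bounded. It is $O(\epsilon\log\log(1/\epsilon))$ if $\gamma$ grows like a power of $\log n$, and it is $o(\epsilon\log(1/\epsilon))$ whenever $\gamma(n)=n^{o(1)}$.
\end{remark}

\begin{proof}
Functions on $[-R,R]$ are extended to $\R$ by constants. Let $L_f\le1$ and $n\in\N$. The function $\theta\mapsto f(2R\cos\theta)$ is even and $2R$-Lipschitz. Convolve it with a Jackson kernel, that is, an even nonnegative trigonometric polynomial of degree at most $n$, of integral one and first absolute moment at most $c/n$. The result is $2R$-Lipschitz and equals $g(2R\cos\theta)$ for a polynomial $g$ of degree at most $n$. Hence $|f-g|\le cR/n$ and $|g'|\le2$ on $[-R,R]$. By \eqref{eq:AP},
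\begin{equation}\label{eq:high}
\|(f-g)(H_V)-(f-g)(H_W)\|\le c\,\epsilon\log\Big(2+\frac R{n\epsilon}\Big).
\end{equation}

Let $B=\Lambda_L(x)$, and let $V'$ equal $V$ on $\Lambda_{L+n}(x)$ and $W$ elsewhere. Since $\deg g\le n$, we have $n_{V,B}(g)=n_{V',B}(g)$. H\"older's inequality and \eqref{eq:Sp} give
\[
|n_{V,B}(g)-n_{W,B}(g)|\le|B|^{-1/p}\,\|g(H_{V'})-g(H_W)\|_p\le c\,p\,\epsilon\Big(\frac{|\Lambda_{L+n}(x)|}{|\Lambda_L(x)|}\Big)^{1/p}.
\]
Choose $p=2+\log\gamma(n)$. After taking the supremum over $x$ and the upper limit in $L$, the right side is at most $c\,\epsilon\,(2+\log\gamma(n))$. Adding \eqref{eq:high} proves the theorem.
\end{proof}

\section{A hierarchical model with logarithmic response}\label{sec:hier}

In this section we construct one-dimensional operators with $\nu$ energy scales, each of which contributes a fixed amount to the derivative of a spectral measure with respect to the potential.

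\subsection{The hierarchical Jacobi matrix}
Let $\val(j)$ be the exponent of $2$ in $j\in\N$. For $0<q\le q_0$, let $J_i$ be the symmetric matrix on $\C^{2^i}$, with basis $e_0,\dots,e_{2^i-1}$, whose only nonzero entries are
\[
(J_i)_{j-1,j}=(J_i)_{j,j-1}=q^{\val(j)},\qquad 0<j<2^i .
\]
In this subsection $q_0$ is a small absolute constant, and all implied constants are absolute.

The eigenvalues $\lambda_\sigma$ of $J_i$ are simple. Let $\psi_\sigma$ be real normalized eigenvectors. Since $J_i$ commutes with the reflection $j\mapsto2^i-1-j$, we have $\psi_\sigma(2^i-1)=\varepsilon_\sigma\psi_\sigma(0)$ with $\varepsilon_\sigma=\pm1$. Put
\[
p_\sigma:=\psi_\sigma(0)^2>0,\qquad u_\sigma:=q^ip_\sigma,\qquad I_\sigma:=[\lambda_\sigma-2u_\sigma,\lambda_\sigma+2u_\sigma].
\]
With $e:=e_{2^i-1}$, the last and first components of $(x-J_i)^{-1}e$ are
\[
G_i(x)=\sum_\sigma\frac{p_\sigma}{x-\lambda_\sigma},\qquad \widetilde G_i(x)=\sum_\sigma\frac{\varepsilon_\sigma p_\sigma}{x-\lambda_\sigma}.
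\]

\begin{lemma}\label{lem:cantor}
The eigenvalues of the matrices $J_i$ can be labelled by words $\sigma\in\{+,-\}^i$ so that:
\begin{itemize}
\item[(a)] $\lambda_{\sigma\pm}-\lambda_\sigma=\pm u_\sigma(1+O(q))$ and $p_{\sigma\pm}=\frac12p_\sigma(1+O(q))$;
\item[(b)] $u_{\sigma\pm}\le qu_\sigma$, $\ I_{\sigma\pm}\subset I_\sigma\setminus\{\lambda_\sigma\}$, and $\dist(I_{\sigma+},I_{\sigma-})\ge u_\sigma$;
\item[(c)] $\sum_{\sigma'\ne\sigma}p_{\sigma'}/\dist(I_\sigma,I_{\sigma'})\le2q^{1-i}$, the sum being over words of length $i$;
\item[(d)] $\widetilde G_i(x)=\varepsilon_\sigma p_\sigma(x-\lambda_\sigma)^{-1}(1+O(q))$ for $x\in I_\sigma\setminus\{\lambda_\sigma\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $J_0=0$ and $I_\emptyset=[-2,2]$. Suppose that (a) holds for all words of length less than $i$, with relative errors at most $1/10$. Then (b) holds for these words. Let $\sigma$ have length $i$, and let $\rho$ be its prefix of length $j<i$. There are $2^{i-j-1}$ words $\sigma'$ whose longest common prefix with $\sigma$ is $\rho$. They satisfy $p_{\sigma'}\le p_\rho$ and $\dist(I_\sigma,I_{\sigma'})\ge q^jp_\rho\ge2u_\sigma$. Summing over $j$ gives (c).

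For $x\in I_\sigma$ we have $p_\sigma/|x-\lambda_\sigma|\ge q^{-i}/2$ and $|x-\lambda_{\sigma'}|\ge|x-\lambda_\sigma|$. Thus (c) implies (d), and also
\[
G_i(x)=\frac{p_\sigma}{x-\lambda_\sigma}(1+O(q)),\qquad -G_i'(x)=\frac{p_\sigma}{(x-\lambda_\sigma)^2}(1+O(q)).
\]
Hence the equation $G_i(x)=\pm q^{-i}$ has a root $x=\lambda_\sigma\pm u_\sigma(1+O(q))$.

On the vectors that are even or odd under reflection, $J_{i+1}$ acts as $J_i\pm q^iee^*$ on the left half. So each of our $2^{i+1}$ distinct roots is an eigenvalue of $J_{i+1}$, with an eigenvector whose left half is $(x-J_i)^{-1}e$. We call it $\lambda_{\sigma\pm}$. Its weight is
\[
p_{\sigma\pm}=\frac{\widetilde G_i(x)^2}{2|G_i'(x)|}=\tfrac12p_\sigma(1+O(q)).
\]
The implied constants do not depend on $i$, so the induction closes if $q_0$ is small.
\end{proof}

On $\C^{2^\nu}$, let $P_i$ be the projection onto the first $2^i$ coordinates, and put
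\[
\UU:=\sum_{i=0}^{\nu-3}(-1)^iP_i .
\]
This is a diagonal matrix with entries in $\{0,\pm1\}$. It does not depend on $q$.

\begin{prop}\label{prop:jacobi}
For $0<q\le q_0$ and $\nu\ge20$ there is a real function $\varphi$ supported in $[-3,3]$, with $\|\varphi\|_\infty\le2$ and $L_\varphi\le3$, such that
\[
\big\langle e_0,\big(\varphi(J_\nu+\delta\UU)-\varphi(J_\nu)\big)e_0\big\rangle\ge\frac{\nu\delta}6\qquad\text{for }0\le\delta\le q^{3\nu}.
\]
\end{prop}

\begin{proof}
Let $\alpha,\beta$ denote words of length $\nu$, and let $\alpha|j$ be the prefix of length $j$. Define
\[
\varphi(\lambda_\alpha):=\sum_{j=0}^{\nu-1}(-1)^j\big(\lambda_{\alpha|j+1}-\lambda_{\alpha|j}\big)\in[-2,2].
\]
If the longest common prefix of $\alpha\neq\beta$ has length $j$, then (a) and (b) give
\begin{equation}\label{eq:dd}
\varphi^{[1]}(\lambda_\alpha,\lambda_\beta):=\frac{\varphi(\lambda_\alpha)-\varphi(\lambda_\beta)}{\lambda_\alpha-\lambda_\beta}=(-1)^j+O(q).
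\end{equation}
We set $\varphi^{[1]}=0$ on the diagonal. The eigenvalues of $J_\nu$ are at least $g:=(q/3)^\nu$ apart. Extend $\varphi$ to be constant within distance $g/4$ of each of them, zero outside $[-3,3]$, and affine in between. Then $L_\varphi\le3$.

Let $\mu=\sum_\alpha p_\alpha\delta_{\lambda_\alpha}$ and $i<\nu$. The vector $(\lambda_\alpha-J_i)P_i\psi_\alpha$ is a multiple of $e_{2^i-1}$, and $\lambda_\alpha$ is not an eigenvalue of $J_i$, by (b). Comparing first components, we find for $\sigma$ of length $i$ that
\[
\langle\psi_\sigma,P_i\psi_\alpha\rangle=\frac{\psi_\alpha(0)}{\psi_\sigma(0)}\,\ell_\sigma(\lambda_\alpha),\qquad
\ell_\sigma(x):=\frac{\varepsilon_\sigma p_\sigma}{(x-\lambda_\sigma)\widetilde G_i(x)} .
\]
Parseval's identity for $\langle\psi_\sigma,\psi_\sigma\rangle$ and $\langle\psi_\sigma,e_0\rangle$ therefore reads
\[
\int\ell_\sigma^2\,d\mu=\int\ell_\sigma\,d\mu=p_\sigma .
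\]
By (d), $\ell_\sigma=1+O(q)$ on $I_\sigma$, so the first identity gives $\mu(I_\sigma)\le2p_\sigma$. Also by (d), $|\ell_\sigma|\le3q^ip_\sigma/\dist(I_\sigma,I_{\sigma'})$ on $I_{\sigma'}$ for $\sigma'\neq\sigma$. Using (c), and then the second identity, we obtain
\begin{equation}\label{eq:cells}
\int|\ell_\sigma-\mathbf 1_{I_\sigma}|\,d\mu=O(q)\,p_\sigma,\qquad\mu(I_\sigma)=p_\sigma(1+O(q)).
\end{equation}
The last relation is trivially true for $i=\nu$ as well.

First order perturbation theory and \eqref{eq:cells} now give
\begin{align*}
\mathcal D_i&:=\frac{d}{d\delta}\Big|_{\delta=0}\langle e_0,\varphi(J_\nu+\delta P_i)e_0\rangle
=\sum_{\alpha,\beta}\varphi^{[1]}(\lambda_\alpha,\lambda_\beta)\,\psi_\alpha(0)\psi_\beta(0)\langle\psi_\alpha,P_i\psi_\beta\rangle\\
&=\sum_\sigma\frac1{p_\sigma}\iint\varphi^{[1]}(x,y)\,\ell_\sigma(x)\ell_\sigma(y)\,d\mu(x)d\mu(y)\\
&=\sum_\sigma\frac1{p_\sigma}\iint_{I_\sigma\times I_\sigma}\varphi^{[1]}\,d\mu\,d\mu+O(q).
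\end{align*}
Let $i\le\nu-3$. Up to factors $1+O(q)$, the pairs in $I_\sigma\times I_\sigma$ whose longest common prefix has length $i$, $i+1$, $i+2$, or more have total mass $p_\sigma^2/2$, $p_\sigma^2/4$, $p_\sigma^2/8$ and $p_\sigma^2/8$, respectively. By \eqref{eq:dd} and $\sum_\sigma p_\sigma=1$,
\[
(-1)^i\mathcal D_i\ge\tfrac12-\tfrac14+\tfrac18-\tfrac18-O(q)\ge\tfrac15 .
\]
So the derivative in the direction $\UU$ is at least $(\nu-2)/5\ge\nu/6+1/4$.

It remains to bound the higher order terms. Let $\Pi_\alpha(z)$ be the Riesz projection of $J_\nu+z\UU$ for the circle of radius $g/2$ about $\lambda_\alpha$. For complex $|z|<g/4$ it is analytic and has norm at most $2$. For real $z$ in this disc, $\varphi(J_\nu+z\UU)=\sum_\alpha\varphi(\lambda_\alpha)\Pi_\alpha(z)$. By Cauchy's estimates, the Taylor remainder for $\delta\le q^{3\nu}$ is $O(2^\nu\delta^2/g^2)=O((18q)^\nu\delta)$, which is at most $\delta/4$.
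\end{proof}

\subsection{Realization by a chain of wells}\label{sec:chains}
Fix $0<s_0<1$ and $b_1\in\N$ with $s_0^{b_1}\le q_0$. For $s\in[s_0^{6/5},s_0]$ and $\nu,m\in\N$, put
\begin{gather*}
E=s+s^{-1},\qquad q=s^{b_1},\qquad N=2^\nu,\qquad b=16b_1\nu,\\
t=s^b=q^{16\nu},\qquad\eta=s_0^{3b/2}/m .
\end{gather*}
These choices ensure that
\begin{equation}\label{eq:eta}
t^{3/2}\le m\eta\le t^{5/4}.
\end{equation}

A \emph{chain} is an operator $h=\Delta+w$ on $\ell^2(\N)$ or on $\ell^2(\{1,\dots,\ell\})$ whose potential is supported on $N$ intervals $\W_0<\dots<\W_{N-1}$, the \emph{wells}, of $m$ sites each. We require that
\begin{equation}\label{eq:gaps}
\dist(\W_{j-1},\W_j)=b+b_1\val(j),
\end{equation}
and that at least $b$ sites follow the last well. Let $r:=\min\W_0$, and let $P$ be the projection onto the sites $x\le\max\W_0$. We use two types of chain.

\smallskip\noindent\emph{Narrow wells.} Here $m=1$, $s=s_0$, and $r$ is fixed. We take $w=(s^{-1}-s)/(1-s^{2r})$ on $\W_0$ and $w=s^{-1}-s$ on the other wells. We assume that
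\begin{equation}\label{eq:match}
\frac{1+s^2}{1-s^2}\bigg(\frac1{1-s^2}+\sum_{x=1}^{r-1}\Big(\frac{s^{-x}-s^x}{s^{-r}-s^r}\Big)^2\bigg)^{-1}=s^{-2b_0}\quad\text{for some }b_0\in\N,
\end{equation}
and we modify \eqref{eq:gaps} by adding $b_0$ to the distance with $j=1$. For fixed $r$ the left side of \eqref{eq:match} tends to $2$ as $s\uparrow1$. By the intermediate value theorem, \eqref{eq:match} therefore holds for values of $s$ arbitrarily close to $1$.

\smallskip\noindent\emph{Wide wells.} Here $m\ge2b$ and $r\ge b$. We take $w=v$ on all wells, where $v\in(0,1]$ is fixed and $s_0^{6/5}+s_0^{-6/5}<2+v$.

\smallskip
Implied constants may now depend on $s_0$ and $b_1$, and on $r$ (narrow wells) or $v$ (wide wells). They do not depend on $\nu$ or $m$. We also fix $E_*$ with $2<E_*<s_0+s_0^{-1}$.

\begin{prop}\label{prop:chain}
Let $h$ be a chain of either type, with $\nu$ sufficiently large. There are a potential $U$ supported on the wells, with $\|U\|_\infty\le1$, and a real function $f$ supported in $[E_*,\infty)$, with $L_f\le3$ and $\|f\|_\infty\lesssim s_0^b/m$, such that
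\begin{equation}\label{eq:gain}
\Tr P\big(f(h+\eta U)-f(h)\big)\gtrsim m\nu\eta .
\end{equation}
For narrow wells, suppose instead that the left endpoint of the half-line is moved so that $\W_0$ becomes the $r'$-th site, where $r'\ge1$ and $r'\ne r$, with $w$, $U$ and $f$ unchanged. Then the left side of \eqref{eq:gain} is $O(\eta)$, uniformly in $r'$.
\end{prop}

\begin{proof}
For wide wells write $E-v=2\cos\kappa$, so that $\kappa$ ranges over a compact subinterval of $(0,\pi/2)$. Call $E$ \emph{resonant} if
\begin{equation}\label{eq:res}
\tan\frac{\kappa(m-1)}2=\frac{\cos\kappa-s}{\sin\kappa}.
\end{equation}
The right side is continuous and bounded. Choosing a solution on every second full branch of the tangent, we obtain $\gtrsim m$ resonant energies at mutual distances $\gtrsim1/m$. For narrow wells we call the single energy $s_0+s_0^{-1}$ resonant. In Steps 1--3, $E$ is a fixed resonant energy, and all estimates are uniform in $E$.

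\smallskip\noindent\emph{Step 1: Elimination of the barriers.}
For a function $\xi$ on the wells, let $X\xi$ be its $\ell^2$ extension that solves $(\Delta-E)X\xi=0$ off the wells. Since $E>E_*>2$, the operator $X$ is well defined and $\|X\|\lesssim1$. Define $\Gamma$ on the wells by $(h-E)X=\Gamma$. If $\xi$ is the restriction to the wells of any $\psi\in\ell^2$, then $\psi-X\xi$ vanishes on the wells, and inverting $\Delta-E$ on their complement gives
\begin{equation}\label{eq:schur}
\|\psi-X\xi\|+\|\Gamma\xi\|\lesssim\|(h-E)\psi\|.
\end{equation}

On a barrier $\{0,\dots,d\}$, the solution with boundary values $1$ and $0$ is $(s^x-s^{2d-x})/(1-s^{2d})$. The barrier therefore contributes
\[
z_d:=s-(s^{-1}-s)\frac{s^{2d}}{1-s^{2d}}
\]
to the diagonal of $\Gamma$ at each adjacent endpoint of a well, and it couples the two endpoints by $(s^{-1}-s)s^d/(1-s^{2d})$. The sites before $\W_0$ contribute $z_r$, and those after the last well contribute $s+O(t^2)$. Let $Q$ be the projection onto the endpoints of the wells. It follows that
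\[
\Gamma=\Gamma^0+T,\qquad T=QTQ,\qquad\|T\|\lesssim t,
\]
where $T$ consists of the couplings and of diagonal entries $O(t^2)$. For narrow wells $\Gamma^0=0$. For wide wells $\Gamma^0$ is a direct sum of copies of $\Gamma_*=\Delta-2\cos\kappa+s\mathbf 1_{\{1,m\}}$ on $\ell^2(\{1,\dots,m\})$.

Let $\Pi_0$ be the projection onto $\ker\Gamma^0$. Let $S$ be the inverse of $\Gamma^0$ on $(\ker\Gamma^0)^\perp$, extended by zero. We claim that
\begin{equation}\label{eq:S}
\|Q\Pi_0\|\lesssim m^{-1/2},\qquad\|QSQ\|\lesssim1,\qquad\|SQ\|\lesssim m^{1/2},\qquad\|S\|\lesssim m .
\end{equation}
This is trivial for narrow wells. For wide wells, \eqref{eq:res} says that $\ker\Gamma_*$ is spanned by $\cos\kappa(x-\frac{m+1}2)$. This vector has norm $\asymp m^{1/2}$, and its two endpoint values are equal and of modulus $\asymp1$. So the entries of $\Pi_0$ are $O(1/m)$. For $y\perp\ker\Gamma_*$, put
\[
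\zeta(x)=\sum_{x'<x}\frac{\sin\kappa(x-x')}{\sin\kappa}\,y(x').
\]
Then $\Gamma_*\zeta-y$ is supported at $m$ and orthogonal to the kernel, so it vanishes. Since $\|\zeta\|_\infty\lesssim\|y\|_1$ and $\Pi_0$ is bounded on $\ell^1$ and $\ell^\infty$, the entries of $S$ are $O(1)$. As $S$ and $\Pi_0$ are block diagonal, \eqref{eq:S} follows.

\smallskip\noindent\emph{Step 2: An almost invariant subspace.}
Let $\xi_j\in\ker\Gamma^0$ be supported on $\W_j$, with endpoint value $a>0$, and normalized by $\|\xi_j\|^2+2a^2s^2/(1-s^2)=1$. For narrow wells, multiply $\xi_0$ by $s^{-b_0}$. Define $\iota:\C^N\to\ker\Gamma^0$ by $\iota e_j=\xi_j$. The formulas of Step 1, together with \eqref{eq:gaps} and \eqref{eq:match}, give
\begin{equation}\label{eq:gram}
(X\iota)^*X\iota=1+O(bt),\qquad\iota^*T\iota=\tau J_\nu+O(t^2/m),
\end{equation}
where $\tau:=a^2(s^{-1}-s)t\asymp t/m$. Both matrices are tridiagonal, so the errors hold in operator norm.

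By \eqref{eq:S}, $Y:=T(1+QSQT)^{-1}$ exists and $\|Y\|\lesssim t$, and $(1+ST)^{-1}=1-SQYQ$. Put $\Xi:=(1+ST)^{-1}\iota$ and $\Phi:=X\Xi$. Then \eqref{eq:S} gives
\[
\|\Xi-\iota\|\lesssim t,\qquad\|Q(\Xi-\iota)\|\lesssim tm^{-1/2},\qquad\|(1+ST)^{-1}S\|\lesssim m .
\]
From $\Xi=\iota-ST\Xi$ we get $\Pi_0\Xi=\iota$ and $\Gamma\Xi=\Pi_0T\Xi$. Consequently
\begin{equation}\label{eq:Phi}
\|(h-E)\Phi\|\lesssim t/m,\qquad\Phi^*(h-E)\Phi=\iota^*T\Xi=\tau J_\nu+O(t^2/m).
\end{equation}
Every $\xi$ satisfies $(1+ST)\xi=\Pi_0\xi+S\Gamma\xi$. With \eqref{eq:schur}, this shows that
\begin{equation}\label{eq:complete}
\dist(\psi,\Ran\Phi)\lesssim m\|(h-E)\psi\|\qquad\text{for all }\psi .
\end{equation}

\smallskip\noindent\emph{Step 3: The trace near one resonant energy.}
Let $\varrho:=\min_j\|\xi_j\|^2\asymp1$, and let $U$ equal $\varrho\,\UU_{jj}/\|\xi_j\|^2$ on $\W_j$. For wide wells this is $\UU_{jj}$, so $U$ does not depend on $E$. We have
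\[
\Phi^*U\Phi=\varrho\,\UU+O(t),\qquad\Phi^*P\Phi=\varrho'e_0e_0^*+O(t),
\]
where $\varrho':=\|PX\xi_0\|^2\asymp1$.

Let $h'=h+\eta'U$ with $\eta'\in\{0,\eta\}$, and let $\Pi$ be the spectral projection of $h'$ for $[E-c_1/m,E+c_1/m]$, where $c_1>0$ is a small constant. Since $\eta\le t/m$, \eqref{eq:Phi} gives $\|(1-\Pi)\Phi\|\lesssim t$. By \eqref{eq:complete}, no nonzero vector of $\Ran\Pi$ is orthogonal to $\Ran\Phi$. Hence $\Psi:=\Pi\Phi(\Phi^*\Pi\Phi)^{-1/2}$ is unitary from $\C^N$ onto $\Ran\Pi$. It satisfies $\|\Psi-\Phi\|\lesssim bt$ and $\|(h'-E)\Psi\|\lesssim t/m$, and so
\[
\tau^{-1}\Psi^*(h'-E)\Psi=J_\nu+\frac{\varrho\eta'}\tau\UU+O(bt).
\]
Let $f_E(\lambda):=\tau\varphi((\lambda-E)/\tau)$, with $\varphi$ from Proposition \ref{prop:jacobi}. Its support lies in the interval defining $\Pi$, so $f_E(h')=\Psi f_E(\Psi^*h'\Psi)\Psi^*$. By \eqref{eq:Sp} with $p=2$,
\[
\Tr Pf_E(h')=\tau\varrho'\Big\langle e_0,\varphi\Big(J_\nu+\frac{\varrho\eta'}\tau\UU\Big)e_0\Big\rangle+O(\tau Nbt).
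\]
By \eqref{eq:eta}, $\varrho\eta/\tau\lesssim q^{4\nu}$ and $\tau Nbt\lesssim Nbq^{8\nu}\eta$. For large $\nu$, Proposition \ref{prop:jacobi} therefore gives
\[
\Tr P\big(f_E(h+\eta U)-f_E(h)\big)\ge\tfrac16\varrho\varrho'\nu\eta-\eta .
\]
Let $f$ be the sum of the $f_E$ over the chosen resonant energies. Their supports lie in disjoint intervals, so $f$ has the stated properties, and \eqref{eq:gain} holds.

\smallskip\noindent\emph{Step 4: Moving the endpoint.}
Consider narrow wells with $r'\ne r$. The estimate \eqref{eq:schur} still holds, uniformly in $r'$. The diagonal entry of $\Gamma$ at $\W_0$ is now $z_{r'}-z_r+O(t^2)$, and $|z_{r'}-z_r|\gtrsim1$ because $z_d$ increases strictly with $d$. The operator $h'$ is a perturbation of $\Delta$ of rank at most $N$, so its spectrum above $2$ consists of at most $N$ eigenvalues. A normalized eigenvector $\psi$ with eigenvalue in the support of $f$ satisfies $\|(h-E)\psi\|\lesssim t$. By \eqref{eq:schur} it is $O(t)$ at $\W_0$, and then $\|P\psi\|\lesssim t$. Thus $|\Tr Pf(h')|\lesssim Nt^3\le\eta$.
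\end{proof}

\section{Optimality on the Bethe lattice and on trees of prescribed growth}\label{sec:lower}

In this section we arrange that a positive fraction of a large ball behaves like the left end of a chain. We must also ensure that such balls realize the supremum in the definition of $n_V^*$. For this we use the test function $\mathrm{id}+f$, where $\|f\|_\infty$ is small, and make the mean of $V$ largest on the desired balls.

\subsection{The Bethe lattice}

\begin{theorem}\label{thm:bethe}
Let $\B_k$ be the Bethe lattice with coordination number $k\ge3$, and let $C>0$. Then
\[
\omega_{\B_k,C}(\epsilon)\asymp\epsilon\log(1/\epsilon)\qquad\text{as }\epsilon\to0,
\]
with constants depending only on $k$ and $C$. The same holds for the local DOSoM. The lower bound is attained by radial potentials.
\end{theorem}

\begin{remark}
There is no such loss for the density of states measure of i.i.d.\ potentials. The Ky Fan argument of Shamis \cite{Sh}, applied to finite $k$-regular graphs of large girth, shows that this measure is Lipschitz continuous in the single-site distribution.
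\end{remark}

\begin{proof}
The upper bound is Theorem \ref{thm:upper} with $n=1$. For the lower bound, let $K=k-1$ and $g=(K-1)/(3kK)$. Fix a root $o$, write $|y|$ for the distance to $o$, and let $\Sp_i=\{y:|y|=i\}$. Choose $r>4\sqrt K/C$. Then choose $s_0$ satisfying \eqref{eq:match} and so close to $1$ that
\[
\lambda:=\sqrt K\,\frac{s_0^{-1}-s_0}{1-s_0^{2r}}\le\frac C2,\qquad1-s_0^{2r}\le g .
\]
Take the chain with narrow wells on $\ell^2(\N)$, and $U,f$ from Proposition \ref{prop:chain}. Put $\epsilon=\sqrt K\eta$ and $\tilde f=f(\cdot/\sqrt K)$. Extending $w$ and $U$ by zero, define for large $D$
\[
V_D(y)=\sqrt K\,w(|y|-D+r),\qquad W_D(y)=V_D(y)+\epsilon\,U(|y|-D+r).
\]
Thus $V_D=\lambda$ on $\Sp_D$, and $0\le V_D\le g\lambda$ elsewhere.

We use the standard decomposition for radial potentials (see, e.g., \cite{AF}). For $i\ge1$, take an orthonormal basis of the functions on $\Sp_i$ that sum to zero over each set of siblings. There are $|\Sp_i|-|\Sp_{i-1}|$ of them. Copying such a function to the descendants in $\Sp_i,\Sp_{i+1},\dots$ and normalizing, we obtain a basis of an invariant subspace $\ell^2(\{i,i+1,\dots\})$. On it the adjacency operator is $\sqrt K$ times that of the half-line, and radial functions act by multiplication. These subspaces and the space of radial functions form an orthogonal decomposition of $\ell^2(\B_k)$.

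Now compute $\Tr P_{\Lambda_D(o)}(\tilde f(H_{W_D})-\tilde f(H_{V_D}))$ in this decomposition. The subspaces with $i=D-r+1$ number $\gtrsim|\Lambda_D(o)|$, and each contributes $\gtrsim\nu\eta$ by \eqref{eq:gain}. The other subspaces with $1\le i\le D$ number at most $|\Sp_D|$, and each contributes $O(\eta)$. Those with $i>D$ contribute nothing, and the radial functions contribute $O(D)$. For large $\nu$, therefore,
\begin{equation}\label{eq:bgain}
\liminf_{D\to\infty}\big(n_{W_D,\Lambda_D(o)}(\tilde f)-n_{V_D,\Lambda_D(o)}(\tilde f)\big)\gtrsim\nu\epsilon .
\end{equation}

Let $D_i=2^iM$, $V=\sum_{i\ge0}V_{D_i}$ and $W=\sum_{i\ge0}W_{D_i}$. Here $M$ is so large that the summands have disjoint supports and $2\sum_{j\ge1}K^{-jM/2}\le g$. Put $B_i=\Lambda_{D_i}(o)$. For each fixed $n$, the proportion of $B_i$ lying within distance $n$ of the support of $V-V_{D_i}$ tends to zero. Approximating $\tilde f$ by polynomials, we deduce from \eqref{eq:bgain} that
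\begin{equation}\label{eq:bgain2}
\liminf_{i\to\infty}\big(n_{W,B_i}(\tilde f)-n_{V,B_i}(\tilde f)\big)\gtrsim\nu\epsilon .
\end{equation}

The mean of $V$ over $B_i$ tends to $\lambda(K-1)/K$. We show that it is smaller on every other large ball $B=\Lambda_L(x)$. The set $B\cap\Sp_D$ is empty unless $j:=\lfloor(L+|x|-D)/2\rfloor\ge0$. If $j<|x|$, it consists of descendants of the ancestor of $x$ in $\Sp_{|x|-j}$, so it has at most $K^{D-|x|+j}$ elements. If $j\ge|x|$, then $D\le L-|x|$ and it has $kK^{D-1}$ elements. In both cases
\[
|B\cap\Sp_D|\le2K^{L-(L+|x|-D)/2},\qquad\text{and}\qquad|B\cap\Sp_D|\le K^L\ \text{ unless }B=\Lambda_D(o).
\]
Suppose that $B$ is none of the $B_i$. Use the second bound for the largest $D_i\le L+|x|$ and the first for the smaller ones. This gives $\sum_i|B\cap\Sp_{D_i}|\le(1+g)K^L$. Since $K^L/|B|\to(K-1)/k$, the mean of $V$ over $B$ is at most
\[
\lambda\Big(\frac{K-1}k+2g\Big)+o(1)=\lambda\Big(\frac{K-1}K-g\Big)+o(1)\qquad\text{as }L\to\infty,
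\]
uniformly in $x$.

Let $F=\mathrm{id}+\tilde f$. For large $\nu$ we have $2\|f\|_\infty<g\lambda$, and therefore
\[
n_V^*(F)=n_{V;o}^*(F)=\limsup_{i\to\infty}n_{V,B_i}(F).
\]
The means of $V$ and $W$ differ by at most $\epsilon$, so \eqref{eq:bgain2} gives
\[
n_W^*(F)-n_V^*(F)\ge n_{W;o}^*(F)-n_{V;o}^*(F)\gtrsim\nu\epsilon .
\]
On $[-R,R]$ we have $\|F\|_\infty+L_F\lesssim1$. The numbers $\epsilon=\sqrt Ks_0^{24b_1\nu}$ form a geometric sequence, and the modulus of continuity is nondecreasing. The lower bound follows for all small $\epsilon$.
\end{proof}

\subsection{Trees with a prescribed growth function}

\begin{theorem}\label{thm:trees}
Let $\gamma:\N\to[1,\infty)$ be nondecreasing, with $\gamma(1)>1$. There is a tree $\G$ of maximal degree at most three, with uniform growth function $\gamma$, such that for every $C>0$
\[
\omega_{\G,C}(\epsilon)\asymp\epsilon\log\big(1+\Theta_\gamma(\epsilon)\big)\qquad\text{as }\epsilon\to0,
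\]
with constants depending only on $\gamma$ and $C$.
\end{theorem}

\begin{remark}
The condition $\gamma(1)>1$ loses nothing. If \eqref{eq:UGH} holds with $\gamma(1)=1$, then by iteration it holds with $\gamma\equiv1$, and the DOSoM is Lipschitz continuous. Thus Theorem \ref{thm:upper} is, up to constants, the best possible bound in terms of the growth function. We do not claim that it is attained on each individual graph.
\end{remark}

\begin{proof}
Only the lower bound remains to be proved. If $\gamma$ is bounded, so is $\Theta_\gamma$, and we take $\G=\Z$, $V=0$ and $W=\epsilon$. From now on $\gamma$ is unbounded.

\smallskip\noindent\emph{Step 1: The tree.}
Fix an integer $p>4$ with $(1-4/p)^{-1}\le\gamma(1)$. Choose integers $l_j\ge j$ such that
\[
A_i:=\sum_{j\ge i}2^{1-j}l_j<\infty,\qquad A_{pn+1}\ge\gamma(n)^{-1/3}\quad(n\in\N).
\]
For example, start from $l_j=j$ and add $\lceil2^{pn}(\gamma(n)^{-1/3}-\gamma(n+1)^{-1/3})\rceil$ at $j=pn+1$. Put $A:=A_1\ge4$, and fix $n_0$ with
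\begin{equation}\label{eq:n0}
(1-4/p)^{-1}\Big(1+\big(2\gamma(n)^{1/3}+A\big)\gamma(n)^{1/3}\Big)\le\gamma(n)\qquad(n\ge n_0).
\end{equation}
For $m\ge pn_0$, let $Z(m):=\lfloor\gamma(\lfloor m/p\rfloor)^{1/3}\rfloor$.

The tree is assembled from paths, called \emph{segments}. The \emph{bush} with parameter $m\ge pn_0$ and height $I\ge1$ has $2^{I-i}$ segments of generation $i$, for $0\le i\le I$. The last vertex of a segment of generation $i\ge1$ is joined to the first vertices of two segments of generation $i-1$, its children. The segments of generation $0$ are the \emph{legs}, and two sibling legs form a \emph{fork}. A leg has $mZ(m)$ vertices, a segment of generation $0<i<I$ has $ml_i$, and the top segment has $m(l_1+\dots+l_I+Z(m))$. Enumerate all bushes. Take a ray divided into consecutive segments of $1,2,3,\dots$ vertices, and join the last vertex of the $j$-th of them to the first vertex of the top segment of the $j$-th bush. This is $\G$, rooted at the origin of the ray.

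We shall use the following count twice. Fix $m$ and $i\ge1$, and let $B$ be a finite connected set. Consider the subtrees formed by a segment of generation $i$ and its descendants, in the bushes with parameter $m$. If $B$ meets $M$ of them, then the segments of generation greater than $i$ in these bushes contain at least
\begin{equation}\label{eq:count}
Mm\,2^{i-1}A_{i+1}-o(|B|)
\end{equation}
vertices of $B$, as $|B|\to\infty$. To see this, fix $I_0>i$ and discard the finitely many such bushes of height less than $I_0$. A large $B$ is not contained in a subtree topped by a segment of generation $I_0$. So for $i<j\le I_0$, it contains the ancestor of generation $j$ of each remaining subtree that it meets. There are at least $2^{i-j}(M-O(1))$ such ancestors. Sum over $j$, use $M\le|B|$, and let $I_0\to\infty$.

\smallskip\noindent\emph{Step 2: The growth function.}
Fix $n$. Let $B$ be a large finite connected set and $B^+$ its $n$-neighborhood. Put $i=pn$. In a bush with $m<pn$, call the union of the proper descendants of a segment of generation $i$ a \emph{cluster}. It has at most $m2^{i-1}(2\gamma(n)^{1/3}+A)$ vertices. If $B^+$ meets a cluster, then $B$ meets that cluster or the segment above it. By \eqref{eq:count}, summed over the finitely many $m<pn$, the clusters contain at most
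\[
\big(2\gamma(n)^{1/3}+A\big)\gamma(n)^{1/3}\,|B|+o(|B|)
\]
vertices of $B^+$. If $n\le n_0$ there are no clusters.

Outside the clusters, all but finitely many segments have at least $pn$ vertices. With at most three exceptions, a segment meeting the connected set $B^+$ has its parent contained in $B^+$. Hence at most $2|B^+|/(pn)+O(1)$ segments outside the clusters meet $B^+$. Since $\G$ is a tree, each of them contains at most $2n$ vertices of $B^+\setminus B$. Together they contain at most $4|B^+|/p+O(1)$ such vertices. Adding the two counts, and using \eqref{eq:n0} and the choice of $p$, we obtain $|B^+|\le(\gamma(n)+o(1))|B|$. This proves \eqref{eq:UGH}.

\smallskip\noindent\emph{Step 3: The potentials.}
Let $v=\min\{C/2,1\}$, and choose $s_0$ and $b_1$ as required for wide wells. Write $s_0^{3b/2}=e^{-\beta\nu}$, where $\beta\ge\log 2$ is fixed. Let $\epsilon$ be small and $\Theta=\Theta_\gamma(\epsilon)$. Then $\Theta$ is large, and $\Theta\le2/\epsilon$. Put
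\[
\nu=\Big\lfloor\frac{\log\Theta}{4\beta}\Big\rfloor,\qquad m=\big\lceil e^{-\beta\nu}/\epsilon\big\rceil .
\]
Then $m\ge\Theta^{-1/4}/\epsilon\ge\frac12\epsilon^{-3/4}\ge2b$, $\ \epsilon/2\le\eta\le\epsilon$, and $N\le\Theta^{1/4}$. For $n=\lfloor m/p\rfloor$ we have $1/(n\epsilon)\le2p\,\Theta^{1/4}\le\Theta/2$. By \eqref{eq:Theta}, $\gamma(n)\ge\Theta/2$, and hence $Z(m)\ge2N+4$.

In every fork with this parameter $m$, number the sites of each leg $1,\dots,mZ(m)$ from the top. On the sites $x>m$ of the first leg, place the potential of a chain $h$ with wide wells whose first well is $\{3m+1,\dots,4m\}$. The bound on $Z(m)$ ensures that it fits. On the sites $x>4m$ of the second leg, place the negative of the potential of the first leg. Let $V$ vanish at all other vertices. With $U,f$ from Proposition \ref{prop:chain}, let $W=V+\eta U$ on these first legs and $W=V$ elsewhere.

\smallskip\noindent\emph{Step 4: Decoupling the chains.}
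Let $H$ be $H_V$ or $H_W$, and let $\widehat H$ be obtained by deleting the edge $\{m,m+1\}$ in each of these first legs. We claim that
\begin{equation}\label{eq:decouple}
\|f(H)-f(\widehat H)\|\le\epsilon .
\end{equation}
Let $\chi$ be the projection onto the endpoints of the deleted edges, and let $\Pi,\widehat\Pi$ be the spectral projections of $H,\widehat H$ for $[E_*,\infty)$. The sites $1,\dots,3m$ of a leg form a path with zero potential, so $\|H^{m-1}\chi\|\le2^{m-1}$. Hence $\|\Pi\chi\|\le\theta:=(2/E_*)^{m-1}$, and likewise $\|\widehat\Pi\chi\|\le\theta$.

The operator $H'=\Pi H\Pi+(1-\Pi)\widehat H(1-\Pi)$ therefore satisfies $\|H'-\widehat H\|\le2\theta$, and $f(H')\Pi=f(H)$. By \eqref{eq:AP}, and by symmetry,
\[
\|f(\widehat H)\Pi-f(H)\|+\|f(H)\widehat\Pi-f(\widehat H)\|\lesssim\theta^{1/2}.
\]
The first term bounds $\|(1-\widehat\Pi)f(H)\|$, and the second equals $\|\widehat\Pi f(H)-f(\widehat H)\|$. Since $m\ge\frac12\epsilon^{-3/4}$, \eqref{eq:decouple} follows for small $\epsilon$. Note that $f(\widehat H_W)-f(\widehat H_V)$ is a direct sum of copies of $f(h+\eta U)-f(h)$, one for each fork with parameter $m$, and of a zero operator.

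\smallskip\noindent\emph{Step 5: The maximizing balls.}
We keep $\epsilon$ fixed and let the radius of a ball $B$ tend to infinity. Disregard the fork containing the center of $B$, if there is one. Every other fork with parameter $m$ that meets $B$ does so in the first $j$ sites of both legs, for some $j$. Let $j_1,\dots,j_M$ be these depths. The parent segments of these forks lie in $B$, so \eqref{eq:count} with $i=1$ gives
\begin{equation}\label{eq:vol}
\sum_{u=1}^M(2j_u+mA)\le(1+o(1))|B| .
\end{equation}
The sum of $V$ over a fork up to depth $j$ is $\Sigma(j)=v\min\{(j-3m)_+,m\}$. With $v_*:=v/(8+A)$, we have
\begin{equation}\label{eq:Sigma}
\Sigma(j)\le v_*(2j+mA)-v_*|j-4m| .
\end{equation}
Indeed, equality holds at $j=4m$, and the inequality holds at $j=0$ because $A\ge4$. Between these points $\Sigma$ is convex, and beyond $4m$ it is constant.

In the bush with parameter $m$ and height $I$, take the ball of radius $m(l_1+\dots+l_{I-1}+4)$ about the last vertex of the top segment. It has $2^{I-1}m(A+8+o(1))$ vertices, and the mean of $V$ over it tends to $v_*$ as $I\to\infty$. For $F=\mathrm{id}+f$, this gives $n_V^*(F)\ge v_*-\|f\|_\infty$.

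Now take balls $B$, with radii tending to infinity, such that $n_{V,B}(F)\to n_V^*(F)$. They satisfy $\sum_u\Sigma(j_u)\ge(v_*-2\|f\|_\infty-o(1))|B|$. By \eqref{eq:vol}, \eqref{eq:Sigma} and $\Sigma\le vm$, it follows that
\[
\sum_{u=1}^M|j_u-4m|\le\Big(\frac{2\|f\|_\infty}{v_*}+o(1)\Big)|B|,\qquad Mm\gtrsim|B| .
\]
By \eqref{eq:gain}, the $u$-th fork contributes at least $cm\nu\eta-2\|f\|_\infty|j_u-4m|$ to $\Tr P_B(f(\widehat H_W)-f(\widehat H_V))$, with $c>0$. Using \eqref{eq:decouple} and $\|V-W\|_\infty\le\epsilon$, we conclude that
\[
n_W^*(F)-n_V^*(F)\ge c'\nu\eta-O(\|f\|_\infty^2)-3\epsilon
\]
with $c'>0$. Here $\|f\|_\infty^2\lesssim s_0^{2b}/m^2\le\eta$, $\ \eta\asymp\epsilon$, and $\nu\asymp\log\Theta\to\infty$. So the right side is $\gtrsim\epsilon\log\Theta$ for small $\epsilon$. Since $\|F\|_\infty+L_F\lesssim1$ on $[-R,R]$, the theorem follows.
\end{proof}

\appendix
\section{Sharpness of the estimate of Aleksandrov and Peller}

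Let $\Omega_f(\delta)$ be the supremum of $\|f(A)-f(B)\|$ over self-adjoint $A,B$ with $\|A-B\|\le\delta$. The next result replaces the lower bound $\delta\sqrt{\log(2/\delta)}$ of \cite[section 9]{AP2} by one that matches \eqref{eq:AP}.

\begin{theorem}\label{thm:AP}
There is a compactly supported Lipschitz function $f$ such that $\Omega_f(\delta)\asymp\delta\log(1/\delta)$ as $\delta\to0$. The lower bound is attained by Jacobi matrices with spectra in $[0,1]$ that differ only on the diagonal.
\end{theorem}

\begin{proof}
Take $q=q_0$, and let $\varphi_\nu$ be the function of Proposition \ref{prop:jacobi}. Put
\[
f(x)=\sum_{\nu\ge20}2^{-\nu}\varphi_\nu(2^\nu x-12).
\]
The summands are supported in the disjoint intervals $2^{-\nu}[9,15]$, so $L_f\le3$. Given a small $\delta$, let $\nu$ be the largest integer with $\delta\le(q^3/2)^\nu$. The matrices $A=2^{-\nu}(J_\nu+12)$ and $B=A+\delta\UU$ have their spectra in $2^{-\nu}[9,15]$. Proposition \ref{prop:jacobi} gives $\|f(B)-f(A)\|\ge\nu\delta/6\gtrsim\delta\log(1/\delta)$. The upper bound is \eqref{eq:AP}.
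\end{proof}

\begin{thebibliography}{99}

\bibitem{AP1} A.~B. Aleksandrov and V.~V. Peller, Operator H\"older--Zygmund functions, \emph{Adv. Math.} \textbf{224} (2010), 910--966.

\bibitem{AP2} A.~B. Aleksandrov and V.~V. Peller, Estimates of operator moduli of continuity, \emph{J. Funct. Anal.} \textbf{261} (2011), 2741--2796.

\bibitem{AF} C. Allard and R. Froese, A Mourre estimate for a Schr\"odinger operator on a binary tree, \emph{Rev. Math. Phys.} \textbf{12} (2000), 1655--1667.

\bibitem{BK} J. Bourgain and A. Klein, Bounds on the density of states for Schr\"odinger operators, \emph{Invent. Math.} \textbf{194} (2013), 41--72.

\bibitem{CMPS} M. Caspers, S. Montgomery-Smith, D. Potapov and F. Sukochev, The best constants for operator Lipschitz functions on Schatten classes, \emph{J. Funct. Anal.} \textbf{267} (2014), 3557--3579.

\bibitem{CKH} H.~A. Ceccatto, W.~P. Keirstead and B.~A. Huberman, Quantum states of hierarchical systems, \emph{Phys. Rev. A} \textbf{36} (1987), 5509.

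\bibitem{HS} B. Helffer and J. Sj\"ostrand, Multiple wells in the semi-classical limit I, \emph{Comm. Partial Differential Equations} \textbf{9} (1984), 337--408.

\bibitem{HM} P.~D. Hislop and C.~A. Marx, Dependence of the density of states outer measure on the potential for deterministic Schr\"odinger operators on graphs with applications to ergodic and random models, arXiv:2006.15230.

\bibitem{JMS} G. Jona-Lasinio, F. Martinelli and E. Scoppola, Multiple tunnelings in $d$-dimensions: a quantum particle in a hierarchical potential, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{42} (1985), 73--108.

\bibitem{PS} D. Potapov and F. Sukochev, Operator-Lipschitz functions in Schatten--von Neumann classes, \emph{Acta Math.} \textbf{207} (2011), 375--389.

\bibitem{Sh} M. Shamis, On the continuity of the integrated density of states in the disorder, arXiv:1903.12222.

\end{thebibliography}

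\end{document}
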